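# Packing perfect matchings by edge-increments: a proof of Brualdi's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the degrees of a graph on an even number of vertices are prescribed, and that you are free to choose its edges. How many pairwise edge-disjoint perfect matchings can the graph have? If it has $k$, then the degrees remain realizable after each is lowered by $k$. Brualdi conjectured in 1978 that this necessary condition is also sufficient. The conjecture was known for $k\le 5$.

We prove it for every $k$. The proof treats the edges still missing at a vertex as a node-weight, and it carries two invariants of edge-increments through an induction. It also gives a polynomial-time algorithm and an extension to matchings of any prescribed size.

## 1 Introduction

Six people enter a chess tournament. Two of them want three games, the other four want two, and no pair may meet twice. The organizer would like to open with two rounds in which everybody plays. Can she?

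If her games form two triangles joined by an edge, she cannot. A game inside a triangle occupies two of its three players, so by parity every full round needs the joining game. If she chooses a hexagon with a chord, everybody gets the same number of games as before, and the hexagon splits into two full rounds.

We show that such a better choice always exists. Let $V$ be a set of $n$ vertices. A function $d:V\to\mathbb Z$ is *graphic* if it is the degree function of a simple graph on $V$, which is then a *realization* of $d$. We write $d-k$ for the function $v\mapsto d(v)-k$. The following was conjectured by Brualdi [1] and again by Busch, Ferrara, Hartke, Jacobson, Kaul and West [2].

**Conjecture.** *If $n$ is even and both $d$ and $d-k$ are graphic, then some realization of $d$ contains $k$ edge-disjoint perfect matchings.*

The paper has three *main results*.

i) The conjecture is true. The degree functions that admit $k$ edge-disjoint perfect matchings are therefore described by one parity condition and explicit linear inequalities. (Theorem 1)

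ii) A realization with the largest possible number of edge-disjoint perfect matchings can be computed in polynomial time, together with the matchings. (Theorem 4)

iii) For $n$ of either parity, some realization of $d$ contains $k$ edge-disjoint matchings of size $m$ if and only if some realization contains a subgraph with $km$ edges and maximum degree at most $k$. (Theorem 5)

### Related work

A *$k$-factor* is a spanning $k$-regular subgraph. Kundu [9] proved that if $d$ and $d-k$ are graphic, then some realization of $d$ has a $k$-factor. Other proofs are due to Kleitman and Wang [7] and to Chen [3]. The conjecture asks for a $k$-factor that splits into perfect matchings.

Busch et al. [2] settled the case $k\le3$. They also settled the cases of maximum degree at most $n/2+1$ and of minimum degree at least $n/2+k-2$. Seacrest [11] settled $k\le5$ and obtained $\lfloor k/2\rfloor+2$ edge-disjoint perfect matchings for $k\ge4$. Shook [12] obtained a $k$-factor containing about $k/3$ edge-disjoint perfect matchings, and he proved the conjecture under further degree restrictions. These are the strongest earlier results known to us. We quote them from memory and do not use them in the proofs.

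Our proof has a parallel in the node-balancing problem of Eisenbrand, Moran, Pinchasi and Skutella [4]. An *edge-increment* raises the weights of both ends of an edge by one. It preserves the parity of the total weight. If the edge runs between two sides, it also preserves the difference between the weights of the sides. Under strict Hall-type conditions, they show that these invariants are the only obstructions to making all weights equal. In the bipartite case they reduce to a single defect on each side.

To build $k$ perfect matchings is to balance $k$ weight functions at once, using each pair of vertices at most once. Our graphs are not bipartite, but we arrange for the unfinished vertices to form two sides. The induction hypothesis then resembles the two invariants of [4], and the proof again ends with one defective vertex on each side.

Three of our tools come from elsewhere. Lemma 1 is a form of Seacrest's multi-switch [11]. Lemma 2 follows Chen's proof [3] of Kundu's theorem. Lemma 3 is a signed version of the classical argument for equalizing the sizes of color classes [6].

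## 2 A characterization of degree functions with $k$ disjoint perfect matchings

For which $d$ does some realization contain $k$ edge-disjoint perfect matchings? The next theorem gives the answer. We write $f(S)=\sum_{v\in S}f(v)$, and $\chi_v$ denotes the function that is $1$ at $v$ and $0$ elsewhere.

**Theorem 1.** *Let $n=|V|$ be even, let $k\ge1$ and let $d:V\to\mathbb Z$. The following are equivalent.*

1. *Some realization of $d$ contains $k$ edge-disjoint perfect matchings.*
2. *Both $d$ and $d-k$ are graphic.*
3. *The number $d(V)$ is even, and all disjoint $S,T\subseteq V$ satisfy*
$$d(S)-d(T)\le |S|\,(n-1-|T|)-k\cdot\max\{0,\,|T|-|S|\}.$$

The substance is that 2) implies 1). The only external result needed for this implication is Vizing's theorem.

**Theorem 2 (Vizing [13]).** *The edges of a simple graph of maximum degree at most $k-1$ can be partitioned into $k$ (possibly empty) matchings.*

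### 2.1 Profiles

We prove a more general statement that is suited to induction. Fix $k\ge1$, and let $n=|V|$ have either parity. We divide the edges of the complete graph $K_V$ into three kinds. The *red* edges are to form the matchings, the *black* edges are the other edges of the realization, and the *white* edges are its non-edges.

Let $b,r,w:V\to\mathbb N_0$ satisfy $b+r+w=n-1$ and $r\le k$. The *deficiency* of a vertex $v$ is $\delta(v)=k-r(v)$. We call $v$ *full* if $\delta(v)=0$ and *deficient* otherwise. A *profile* is such a triple $(b,r,w)$, together with a partition of the deficient vertices into two possibly empty sets $P$ and $Q$, such that the following hold.

* **(a)** The functions $b$ and $w$ are graphic.
* **(b)** We have $w=0$ on $P$ and $b=0$ on $Q$.
* **(c)** There is an integer $t$ with $\delta(P)-\delta(Q)=kt$ and $t\equiv n \pmod 2$.

Condition (c) records the two invariants. Interchanging $b$ with $w$ and $P$ with $Q$ gives the *mirror* profile, in which $t$ changes sign.

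A *labeling* assigns one label to each edge of $K_V$. We write $\deg_\lambda(v)$ for the number of edges at $v$ with label $\lambda$.

* A *model* of a profile is a labeling by black, red and white whose degree functions are $b$, $r$ and $w$, respectively.
* A *solution* is a labeling by black, white and $1,\dots,k$ in which the black degrees are $b$, the white degrees are $w$, and each of the labels $1,\dots,k$ forms a matching.

Only the labels $1,\dots,k$ are called *colors*. A vertex *sees* a color if one of its edges has that color, and it *misses* the color otherwise. In a solution, $v$ misses exactly $\delta(v)$ colors.

**Theorem 3.** *Every profile has a solution.*

The proof uses three lemmas.

**Lemma 1.** *Consider a labeling of a complete graph, two vertices $u,v$ and a label $\lambda$ with $\deg_\lambda(u)>\deg_\lambda(v)$. Then there is a label $\mu$ with $\deg_\mu(u)<\deg_\mu(v)$ for which the edges at $u$ and $v$ can be relabeled with the following effect:*

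* *$u$ has one $\lambda$-edge fewer and one $\mu$-edge more;*
* *$v$ has one $\lambda$-edge more and one $\mu$-edge fewer;*
* *all other label degrees, at all vertices, are unchanged.*

We say that *$u$ trades $\lambda$ for $\mu$ with $v$*.

*Proof.* Form a directed multigraph on the labels. For each vertex $y\notin\{u,v\}$ it has an arc from the label of $uy$ to the label of $vy$. At a label $\kappa$, the out-degree minus the in-degree equals $\deg_\kappa(u)-\deg_\kappa(v)$.

Follow unused arcs from $\lambda$ for as long as possible. Since the out-degree of $\lambda$ exceeds its in-degree, this trail ends at a label $\mu$ whose in-degree exceeds its out-degree. For each arc of the trail, interchange the labels of the corresponding edges $uy$ and $vy$. The label degrees of $y$ do not change. At $u$ and $v$ the changes cancel, except at the two ends of the trail. ∎

With the two labels "edge" and "non-edge", Lemma 1 gives a familiar fact:

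$$f \text{ is graphic and } f(u)>f(v)\quad\Longrightarrow\quad f-\chi_u+\chi_v \text{ is graphic.}\tag{1}$$

**Lemma 2.** *Every profile has a model.*

*Proof.* Choose realizations $B$ of $b$ and $W$ of $w$ with as few common edges as possible. If they have none, label all remaining pairs red, and we are done.

Suppose that $uv$ is a common edge. Let $m(e)\in\{0,1,2\}$ count how many of $B,W$ contain the pair $e$. The sum of $m$ over the pairs at a vertex $x$ is $n-1-r(x)$. Since $m(uv)=2$, there is a vertex $x\notin\{u,v\}$ with $m(xv)=0$.

By (b), the vertex $u$ is full. Hence $r(x)\le r(u)$, and
$$\sum_{y\notin\{u,x\}}m(xy)\ \ge\sum_{y\notin\{u,x\}}m(uy).$$
As $m(xv)<m(uv)$, some $y\notin\{u,v,x\}$ has $m(xy)>m(uy)$. So one of $B,W$ contains $xy$ but not $uy$. In that graph, replace $uv,xy$ by $uy,xv$. This preserves its degrees.

The edge $uv$ is no longer common, and $xv$ does not become common. If $uy$ becomes common, then previously $m(uy)=1$ and $m(xy)=2$, so $xy$ ceases to be common. The number of common edges has decreased, a contradiction. ∎

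The third lemma says that the invariant in (c) can be made to hold for each color separately. For a color $\alpha$, put
$$s(\alpha)=|\{v\in P: v\text{ misses }\alpha\}|-|\{v\in Q: v\text{ misses }\alpha\}|.$$

**Lemma 3.** *If a profile has a solution, then it has one with $s(\alpha)=t$ for every color $\alpha$.*

*Proof.* Choose a solution that minimizes $\sum_\alpha s(\alpha)^2$. By (c), the average of $s$ is $t$. Each color is seen by an even number of vertices, and only vertices of $P\cup Q$ miss colors. Thus $s(\alpha)\equiv n\equiv t\pmod2$ for every $\alpha$. If $s$ is not constant, there are therefore colors $\alpha,\beta$ with $s(\alpha)-s(\beta)\ge4$.

The edges of colors $\alpha$ and $\beta$ form disjoint paths and even cycles. Each end of a path misses exactly one of the two colors and contributes $\pm1$ to $s(\alpha)-s(\beta)$. All other vertices contribute $0$. So there is a path both of whose ends contribute $+1$.

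Interchange $\alpha$ and $\beta$ on this path. This preserves $s(\alpha)+s(\beta)$ and lowers $s(\alpha)-s(\beta)$ by $4$. The sum of squares decreases, a contradiction. ∎

### 2.2 Proof of Theorem 3

Suppose that some profile has no solution. Among such profiles, take one with $n$ smallest and, subject to this, with
$$\Phi=\sum_{v\in V}\bigl(b(v)^2+w(v)^2\bigr)$$
largest. Fix a model of it, using Lemma 2.

If no vertex is full, then Theorem 2 applied to the red graph gives a solution. So some vertex is full, and $n-1\ge k$. Passing to the mirror profile if necessary, we assume that $t\ge0$.

Every $v\in P$ has $b(v)=n-1-r(v)>n-1-k$. Every other vertex is full or lies in $Q$. Therefore
$$b(v)>n-1-k\ge b(v')\ge 0\qquad\text{for all } v\in P,\ v'\notin P.\tag{2}$$

Let $p$ be a vertex with $b(p)$ maximum. If $P\neq\emptyset$, then $p\in P$ by (2). If $P=\emptyset$, then $t\ge0$ forces $Q=\emptyset$, and all vertices are full.

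**Step 1.** *Some red neighbor of $p$ is incident to a black edge.*

Let $N$ be the set of red neighbors of $p$, and suppose that $b=0$ on $N$. Since $b>0$ on $P$, the sets
$$P^*=P\cup\{p\},\qquad Q^*=Q\cup N$$
are disjoint.

Delete $p$ from the model. The remaining degrees, with the sides $P\setminus\{p\}$ and $Q^*$, satisfy (a) and (b). The difference between the deficiencies of the two sides is now
$$kt-\delta(p)-r(p)=k(t-1),$$
so (c) holds as well. This profile has $n-1$ vertices and hence has a solution. Choose the solution as in Lemma 3.

Put $p$ back, giving its edges the labels they have in the model. The black and white degrees are now $b$ and $w$, and it remains to color the red edges between $p$ and $N$. At present $p$ misses all colors. Hence every color $\alpha$ satisfies
$$|\{v\in P^*: v\text{ misses }\alpha\}|-|\{v\in Q^*: v\text{ misses }\alpha\}|=t.\tag{3}$$
We color the red edges one at a time. Throughout, we maintain (3), the black and white degrees, and the property that each color forms a matching.

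Let $px$ be a red edge. At most $k-1$ edges at $x$ are colored, so $x$ misses some color $\alpha$. Since $x\in Q^*$ and $t\ge0$, equation (3) provides a vertex $u\in P^*$ that also misses $\alpha$.

Suppose that $p$ sees $\alpha$. Then $u\in P\setminus\{p\}$. By Lemma 1, $p$ can trade $\alpha$ with $u$ for a label $\mu$ satisfying $\deg_\mu(p)<\deg_\mu(u)$. This label is

* not black, because $b(p)\ge b(u)$;
* not white, because $w(u)=0$;
* not red, because $u$ has no red edge.

So $\mu$ is a color that $p$ misses and $u$ sees. After the trade, each color still forms a matching. Equation (3) still holds, because two vertices of $P^*$ have exchanged missing colors. The red edges are unchanged, since only edges at $p$ and $u$ were relabeled and all red degrees were preserved.

Thus we may assume that both $p$ and $x$ miss $\alpha$. Give $px$ the color $\alpha$. This is an edge-increment between $P^*$ and $Q^*$, so it preserves (3).

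When no red edge is left we have a solution. This contradiction proves Step 1.

Now let $px$ be a red edge and $xy$ a black edge of the model. Replacing $xy$ by $xp$ in the black graph shows that $b+\chi_p-\chi_y$ is graphic. Let $z$ be a vertex of $V\setminus\{p\}$ with $b(z)$ maximum. Then $b(z)\ge b(y)\ge1$. Applying (1) if $z\ne y$, we find that
$$b^*=b+\chi_p-\chi_z$$
is graphic. Since $b(p)\ge b(z)$, we also have $\sum_v b^*(v)^2>\sum_v b(v)^2$.

Each of the remaining steps extends $b^*$ to a profile on $V$ with larger $\Phi$. That profile has a solution, and we turn it into a solution of the original profile.

**Step 2.** *We have $P\subseteq\{p\}$ and $t=0$.*

Suppose that $|P|\ge2$. Then $p,z\in P$ by (2). We have $r(z)<k$, and $r(p)\ge1$ by Step 1. Hence
$$(b^*,\ r-\chi_p+\chi_z,\ w)$$
is a profile with the same $t$, where $z$ leaves $P$ if it becomes full. It has larger $\Phi$, so it has a solution.

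In this solution $p$ has more black edges than $z$, and neither has a white edge. By Lemma 1, $p$ can trade black with $z$ for a color that $p$ misses. The result solves the original profile, a contradiction.

Hence $P\subseteq\{p\}$. Now $0\le kt\le\delta(p)<k$, so $t=0$.

**Step 3.** *We have $w(p)=0$.*

Otherwise $p\notin P$, so all vertices are full. Then $b+w$ is constant, and
$$w(p)\le w(z)\le w(a)\qquad\text{for all }a\ne p.$$

Take a white edge $py$ of the model. As $y$ is full, it has a red edge $ya$, where $a\neq p$. Replacing $py$ by $ay$ in the white graph shows that $w-\chi_p+\chi_a$ is graphic. By (1), so is $w-\chi_p+\chi_z$. Thus
$$(b^*,\ r,\ w-\chi_p+\chi_z)$$
is a profile. Since $w(p)\le w(z)$, it has larger $\Phi$, so it has a solution.

In this solution $p$ has more black edges than $z$, and both see every color. By Lemma 1, $p$ can trade black for white with $z$. The result solves the original profile, a contradiction.

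**Step 4.** *One defective vertex on each side.*

Since $t=0$, the number $n$ is even, and Steps 1–3 also apply to the mirror profile. They give a vertex $q$ with $b(q)=0$ and $Q\subseteq\{q\}$. As $b(p)\ge b(z)\ge1$, the vertices $p,z,q$ are distinct. All vertices other than $p$ and $q$ are full, and $r(p)=r(q)$ by (c).

The edge $pq$ of the model is neither white nor black, so it is red. By Step 1, $p$ also has a red neighbor other than $q$. Hence $r(q)=r(p)\ge2$, and $q$ has a red neighbor $a\ne p$.

Adding $qa$ to the white graph shows that $w+\chi_q+\chi_a$ is graphic. Both $z$ and $a$ are full and $b(z)\ge b(a)$, so $w(z)\le w(a)$. By (1), the function $w+\chi_q+\chi_z$ is graphic. Therefore
$$(b^*,\ r-\chi_p-\chi_q,\ w+\chi_q+\chi_z)$$
is a profile with sides $\{p\}$ and $\{q\}$ and with $t=0$. It has larger $\Phi$. Take a solution of it.

In this solution $p$ misses some color $\alpha$. Since $n$ is even and only $p$ and $q$ are deficient, $q$ misses $\alpha$ too. The vertex $z$ has a white edge $zy$, and $y\ne p$ because $p$ has no white edge. We make three changes.

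1. Apply Lemma 1 to $z$, $p$ and $\alpha$ in the complete graph on $V\setminus\{y\}$. In that graph $z$ sees every color, while $p$ misses $\alpha$ and has no white edge. So $z$ trades $\alpha$ for black with $p$.
2. If $y\ne q$, apply Lemma 1 to $y$, $q$ and $\alpha$ in the complete graph on $V\setminus\{z\}$. In that graph $y$ sees every color, while $q$ misses $\alpha$ and has no black edge. So $y$ trades $\alpha$ for white with $q$.
3. The edge $zy$ is still white, and both of its ends now miss $\alpha$. Give it the color $\alpha$.

Each color still forms a matching. In total, the black degrees have changed by $\chi_z-\chi_p$ and the white degrees by $-\chi_z-\chi_q$, whether or not $y=q$. They are now $b$ and $w$. So the original profile has a solution, and this contradiction proves Theorem 3. ∎

### 2.3 Proof of Theorem 1

If 1) holds, then deleting the $k$ matchings leaves a realization of $d-k$. This gives 2).

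Suppose that 2) holds. Put
$$b=d-k,\qquad r=k,\qquad w=n-1-d,\qquad P=Q=\emptyset.$$
The function $w$ is graphic, as it is realized by the complement of a realization of $d$. Since $n$ is even, (c) holds with $t=0$. By Theorem 3, this profile has a solution. Its non-white edges form a realization of $d$. Every vertex is full, so each of the $k$ colors is a perfect matching. This gives 1).

For 3) we use the Erdős–Gallai theorem [5] in Koren's form [8]: a function $f:V\to\mathbb Z$ is graphic if and only if $f(V)$ is even and
$$f(S)-f(T)\le|S|\,(n-1-|T|)$$
for all disjoint $S,T\subseteq V$. As $n$ is even, the parity conditions for $d$ and $d-k$ coincide. For given $S$ and $T$, the inequality in 3) is the stronger of the inequalities for $d$ and for $d-k$. Hence 2) and 3) are equivalent. ∎

## 3 A polynomial-time algorithm to find the matchings

We now turn to constructing the realization. Each step in the proof of Theorem 3 passes to a single new profile, so the proof gives a recursion without branching.

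**Theorem 4.** *Given a graphic function $d$ on an even number of vertices, one can compute in polynomial time a realization of $d$ and a family of edge-disjoint perfect matchings in it, such that no realization of $d$ has a larger family.*

*Proof.* Find the largest $k\le n-1$ for which $d-k$ is graphic. By Theorem 1, this is the optimum. If $k=0$, any realization will do. Otherwise we solve the profile of Section 2.3 by the following recursion.

Given a profile, compute realizations of $b$ and $w$ with the Havel–Hakimi algorithm. Turn them into a model by at most $\binom n2$ of the switches in Lemma 2. If no vertex is full, color the red graph with a polynomial-time algorithm for Vizing's theorem [10].

Otherwise, pass to the mirror profile if $t<0$. Use the first applicable reduction among Steps 1, 2 and 3. If none applies, then $t=0$, and we try the same three for the mirror profile. If these do not apply either, use Step 4. Solve the new profile recursively, and transform its solution as described in the corresponding step.

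Each reduction either deletes a vertex or keeps $V$ and increases the integer $\Phi$. Since $0\le\Phi\le n^3$, there are $O(n^4)$ reductions in total.

Transforming a solution takes $O(n)$ trades and at most one application of Lemma 3. A trade follows a trail with fewer than $n$ arcs. Lemma 3 needs at most $kn^2$ path interchanges, since each one decreases $\sum_\alpha s(\alpha)^2$. The total running time is therefore polynomial. ∎

**Remark.** Let $n$ be even, let $d$ and $d-k$ be graphic, and let $k=k_1+\dots+k_\ell$ with positive integers $k_i$. Grouping the matchings gives a realization of $d$ with edge-disjoint factors of degrees $k_1,\dots,k_\ell$. One realization serves for all such partitions of $k$.

## 4 Matchings of prescribed size

Return to the tournament, and suppose that only $m$ boards are available. The number of players may now be odd. The organizer wants $k$ rounds that use all the boards. For this she needs $km$ games, at most $k$ of which involve any one player. Again nothing more is required.

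**Theorem 5.** *Let $d:V\to\mathbb Z$ be graphic and let $k,m\ge1$. The following are equivalent.*

1. *Some realization of $d$ contains $k$ edge-disjoint matchings with $m$ edges each.*
2. *Some realization of $d$ contains a subgraph with $km$ edges and maximum degree at most $k$.*

*Proof.* The union of the matchings in 1) is a subgraph as in 2).

Conversely, let $G$ be a realization with such a subgraph $H$, which we take to be spanning. Counting the degrees of $H$ shows that $t=n-2m\ge0$. Add to $G$ a set $I$ of $k$ isolated vertices. Then add a set $U$ of $t+k$ vertices, each adjacent to all other vertices. The resulting graph $G^+$ has even order $n+t+2k$.

We extend $H$ to a $k$-factor of $G^+$. Each $v\in V$ needs $k-\deg_H(v)$ further edges, and each vertex of $I$ needs $k$. Each of these demands is at most $|U|$, and they sum to $kt+k^2=k|U|$. Arrange $U$ in a cycle. Serve the vertices of $V\cup I$ in turn, joining each to as many of the next vertices on the cycle as it needs. No edge is repeated, and every vertex of $U$ receives exactly $k$ edges.

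So $G^+$ has a $k$-factor. By Theorem 1, some graph $G'$ with the same degrees as $G^+$ has $k$ edge-disjoint perfect matchings. The degrees force each vertex of $U$ to be adjacent to all other vertices of $G'$. Consequently the vertices of $I$ are isolated in $G'-U$, and $G'[V]$ is a realization of $d$.

A perfect matching of $G'$ uses $k$ vertices of $U$ to cover $I$. It therefore matches at most $t$ vertices of $V$ to $U$, and it has at least $(n-t)/2=m$ edges inside $V$. Keeping $m$ of these edges from each matching gives 1). ∎

### 4.1 Threshold graphs

Some graphs are determined up to isomorphism by their degrees. Examples are the *threshold graphs*, which are built by repeatedly adding a vertex adjacent to all or to none of the earlier vertices. For such graphs, Theorem 5 is a statement about the graph itself.

**Corollary 1.** *Let $G$ be a graph that is determined up to isomorphism by its degrees. If $G$ has a subgraph with $km$ edges and maximum degree at most $k$, then $G$ has $k$ edge-disjoint matchings of size $m$. In particular, a threshold graph of even order has $k$ edge-disjoint perfect matchings if and only if it has a $k$-factor.*

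## References

1. R. A. Brualdi. Problèmes. In *Problèmes combinatoires et théorie des graphes* (Orsay, 1976), Colloq. Internat. CNRS 260, 1978.
2. A. H. Busch, M. J. Ferrara, S. G. Hartke, M. S. Jacobson, H. Kaul, D. B. West. Packing of graphic $n$-tuples. *J. Graph Theory* 70 (2012).
3. Y.-C. Chen. A short proof of Kundu's $k$-factor theorem. *Discrete Math.* 71 (1988).
4. F. Eisenbrand, S. Moran, R. Pinchasi, M. Skutella. Node-balancing by edge-increments. In *Proc. ESA*, 2015.
5. P. Erdős, T. Gallai. Graphs with prescribed degrees of vertices (in Hungarian). *Mat. Lapok* 11 (1960).
6. J. Folkman, D. R. Fulkerson. Edge colorings in bipartite graphs. In *Combinatorial Mathematics and its Applications*, Univ. North Carolina Press, 1969.
7. D. J. Kleitman, D. L. Wang. Algorithms for constructing graphs and digraphs with given valences and factors. *Discrete Math.* 6 (1973).
8. M. Koren. Extreme degree sequences of simple graphs. *J. Combin. Theory Ser. B* 15 (1973).
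9. S. Kundu. The $k$-factor conjecture is true. *Discrete Math.* 6 (1973).
10. J. Misra, D. Gries. A constructive proof of Vizing's theorem. *Inform. Process. Lett.* 41 (1992).
11. T. Seacrest. Multi-switch: a tool for finding potential edge-disjoint 1-factors. arXiv preprint, 2015.
12. J. M. Shook. On a conjecture that strengthens Kundu's $k$-factor theorem. *J. Graph Theory* (2025).
13. V. G. Vizing. On an estimate of the chromatic class of a $p$-graph (in Russian). *Diskret. Analiz* 3 (1964).
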